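\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Horn}{\mathsf{Horn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Covering numbers modulo composite numbers]{Covering numbers of polynomials and Horn satisfiability modulo composite numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019 Brakensiek, Gopi and Guruswami conjectured that, if a polynomial with $n$ monomials represents NAND modulo a fixed integer $M$, then $n^{o(1)}$ of its monomials cover all variables. We prove this conjecture, with the bound $\exp(O((\log n)^{1-1/r}))$, where $r$ is the number of prime divisors of $M$. Hence Horn satisfiability with a global constraint modulo any fixed $M$ can be decided in time $2^{n^{o(1)}}$. Replacing $O$ by $o$ in our bound would improve the lower bound of Tardos and Barrington on the degree of OR modulo $M$.
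\end{abstract}

\maketitle

\section{Introduction}

A basic question about a tractable constraint satisfaction problem is how much of its tractability survives a global condition on the solution. For Horn formulas, prescribing the exact number of true variables leads to an NP-complete problem. Brakensiek, Gopi and Guruswami~\cite{BGG} studied the milder condition that this number lies in a given residue class modulo a fixed $M$. Their algorithm goes through all sets of at most $R$ variables, computes the least model in which these are true, and tests its weight. They showed that the required $R$ is governed by the \emph{covering number} of polynomials that represent NAND modulo $M$. The same obstructions had appeared, as intersection-closed set systems, in the work of N\"agele, Sudakov and Zenklusen~\cite{NSZ}.

For prime powers $M$ the covering number is at most $M-1$, by \cite{NSZ,BGG}. If $M$ has $r\geq 2$ prime divisors, no constant bound exists: the polynomials of Barrington, Beigel and Rudich~\cite{BBR} with $n$ monomials have covering number $\Omega((\log n/\log\log n)^{r-1})$. Conjecture~3.20 of~\cite{BGG} asserts an upper bound of $n^{o(1)}$ for every fixed $M$. It was proved there for the \emph{fractional} covering number. This does not round to an integral bound, as the number of variables can be exponential in $n$. We are not aware of later progress on the conjecture.

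Our starting point is an argument from the theory of equations over finite algebras. Extending work of Goldmann and Russell~\cite{GR} and Horv\'ath~\cite{Horvath}, Kompatscher~\cite{Kompatscher} showed that a polynomial over a finite supernilpotent Mal'cev algebra attains each of its values at a tuple of bounded support. He splits the polynomial into absorbing parts of bounded arity, makes these homogeneous on a block of variables by Ramsey's theorem, and chooses the size of the block such that the resulting binomial coefficients vanish. The argument works for every modulus, but it needs bounded degree, whereas the conjecture only bounds the number of monomials.

In Section~\ref{sec:cover} we bridge this gap and prove the conjecture. We construct a large cube of closed sets on which the weight has bounded degree, and in which every prime divisor of $M$ can be satisfied separately in many ways. The homogeneous block argument then satisfies all primes at once. In Section~\ref{sec:bound} we replace Ramsey's theorem by an algebraic argument and obtain the bound $\exp(O((\log n)^{1-1/r}))$.

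We first fix our notation for closure operators and for polynomials.

\subsection{Closure operators and covering numbers}
We write $[n]=\{1,\ldots,n\}$, take logarithms to base $2$, and abbreviate $\bigcup_{i\in I}A_i$ by $A_I$. Points of $\{0,1\}^V$ are identified with subsets of $V$. Throughout, $G$ is a fixed finite abelian group of order $D>1$, and $p_1,\ldots,p_r$ are the prime divisors of $D$. Implied constants may depend on $G$. For $\gamma\colon N\to G$ and $Y\subseteq N$ let $\gamma(Y)=\sum_{c\in Y}\gamma(c)$.

A multilinear polynomial $P$ over $\Z_M$ with set of variables $V$ \emph{represents NAND} if $V$ is its only zero in $\{0,1\}^V$. Its \emph{covering number} $\cov(P)$ is the least number of monomials of $P$ that together contain all variables. The problem $\Horn(G)$ has as input a Horn formula with set of variables $N$, a map $\gamma\colon N\to G$ and an element $g\in G$. It asks for a model $Y\subseteq N$ with $\gamma(Y)=g$.

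A family of subsets of a finite set $N$ that contains $N$ and is closed under intersection defines a \emph{closure operator} $K$. Its members are called \emph{$K$-closed}, and $K(A)$ is the least of them that contains $A$.

\begin{definition}
Let $R_G(n)$ be the least integer $R$ with the following property. For every closure operator $K$ on a set $N$ with $|N|\leq n$, every $\gamma\colon N\to G$ and every $K$-closed $Y$, there is $A\subseteq Y$ with $|A|\leq R$ and $\gamma(K(A))=\gamma(Y)$.
\end{definition}

The next lemma is the connection found in~\cite{BGG}, in the form we need.

\begin{lemma}\label{lem:translate}
If $P$ represents NAND over $\Z_M$ and has $n$ monomials, then $\cov(P)\leq R_{\Z_M}(n)$. Instances of $\Horn(G)$ with $n$ variables and length $\ell$ can be solved in time $(n+1)^{R_G(n)}\ell^{O(1)}$.
\end{lemma}

\begin{proof}
Let $N$ be the set of monomials of $P$, regarded as sets of variables, and let $\gamma$ give their coefficients. Take the sets $Y_X=\{T\in N: T\subseteq X\}$ with $X\subseteq V$ as closed sets, so that $\gamma(Y_X)=P(X)$. Then $K(A)=Y_{\bigcup A}$. Thus $\gamma(K(A))=\gamma(N)$ forces $\bigcup A=V$.

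The models of a Horn formula are closed under intersection. If $Y$ is a solution, the models contained in $Y$ therefore define a closure operator on $Y$. So some solution is the least model containing a set of at most $R_G(n)$ variables. For each such set, unit propagation finds this model or shows that it does not exist.
\end{proof}

\subsection{Polynomials on the Boolean cube}
Every function $f\colon 2^V\to\F_p$ has a unique expansion
\[ f(X)=\sum_{S\subseteq X}\hat f(S). \]
This is the decomposition into absorbing parts of~\cite{Kompatscher} in the abelian case. The sets $S$ with $\hat f(S)\neq0$ are the \emph{monomials} of $f$, and their largest size is its \emph{degree}. A function of degree at most $d$ is determined by its values on sets of size at most $d$. Fixing variables does not increase the degree. Neither does passing to $I\mapsto f(U_I)$ for pairwise disjoint sets $U_i$. We also need the following standard consequence of Lucas' theorem.

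\begin{lemma}\label{lem:indicator}
For every $\gamma\colon N\to G$ there are functions $Q_j\colon 2^N\to\F_{p_j}$, $j\in[r]$, of degree at most $D$, such that $\gamma(Y)=\gamma(N)$ if and only if $Q_j(Y)\neq 0$ for all $j$.
\end{lemma}

\begin{proof}
Write $G$ as a product of cyclic groups of prime power order. For a factor $\Z_{p^a}$, lift the corresponding coordinates of the $\gamma(c)$ to non-negative integers, and let $z(Y)$ be their sum over $c\notin Y$. By Lucas' theorem, $\binom{z(Y)+p^a-1}{p^a-1}$ is non-zero modulo $p$ exactly if $p^a$ divides $z(Y)$. This function of $Y$ has degree less than $p^a$ over the rationals. Its multilinear expansion has integer coefficients, since its values are integers. Let $Q_j$ be the product, modulo $p_j$, of these functions over all factors with $p=p_j$.
\end{proof}

\section{Covering numbers are subpolynomial}\label{sec:cover}

The goal of this section is the bound $R_G(n)=n^{o(1)}$, which will follow from Lemma~\ref{lem:main}. We begin with the step that combines the primes. It uses Ramsey's theorem in the following form.

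\begin{theorem}[Ramsey]\label{thm:ramsey}
For all $d,k,l$ there is $w$ such that, for every $k$-coloring of the subsets of $[w]$ of size at most $d$, there is $H\subseteq[w]$ with $|H|=l$ on which the color of a subset depends only on its size.
\end{theorem}

\begin{lemma}\label{lem:crt}
For every $d\geq1$ there is a positive integer $w$ with the following property. Let $f_j\colon 2^V\to\F_{p_j}$, $j\in[r]$, have degree at most $d$. Let $V_1,\ldots,V_r\subseteq V$ be disjoint sets of size $w$ with $f_j(\{v\})\neq0$ for all $v\in V_j$. Then there is $X\subseteq V$ with $f_j(X)\neq0$ for all $j$.
\end{lemma}

We denote the least such $w$ by $w(d)$.

\begin{proof}
We adapt the block argument of \cite{Horvath,Kompatscher}. Choose positive integers $l_1,\ldots,l_r$ with $l_i\equiv\delta_{ij}\pmod{p_j^d}$ for all $i,j$. Identify $V_j$ with $\{j\}\times[w]$. Color each $E\subseteq[w]$ of size at most $d$ by the list of all $\hat f_j(S)$ with $j\in[r]$ and $S\subseteq[r]\times E$, where $E$ is identified with $[|E|]$ in increasing order. The number of colors does not depend on $w$. So for large $w$, Theorem~\ref{thm:ramsey} gives a homogeneous set of size $l_1+\cdots+l_r$.

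Split this set into consecutive blocks $H_1,\ldots,H_r$ with $|H_i|=l_i$, and let $X=\bigcup_i\{i\}\times H_i$. For $S\subseteq X$ the coefficient $\hat f_j(S)$ depends only on the numbers $s_i=|S\cap V_i|$; call it $c_j(s_1,\ldots,s_r)$. Then
\[ f_j(X)=\sum_{s_1+\cdots+s_r\leq d}c_j(s_1,\ldots,s_r)\prod_{i=1}^r\binom{l_i}{s_i}. \]
As $s_i<p_j^d$, Lucas' theorem gives $\binom{l_i}{s_i}\equiv\binom{\delta_{ij}}{s_i}\pmod{p_j}$. Hence, for any $v\in\{j\}\times H_j$, we get $f_j(X)=\hat f_j(\emptyset)+\hat f_j(\{v\})=f_j(\{v\})\neq0$.
\end{proof}

We would like to apply Lemma~\ref{lem:crt} to the functions $I\mapsto Q_j(K(A_I))$ for suitable sets $A_i$. Their degree can be large: an element may, for instance, enter $K(A_I)$ as soon as $|I|$ passes some threshold. Our remedy is to add such likely consequences in advance. The next two lemmas are modelled on the closure operation in Razborov's approximation method~\cite{Razborov}, in the probabilistic form due to Rossman~\cite{Rossman}. The point here is that all the added implications can be paid for by few elements.

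For the rest of this section, $N$ has at most $n$ elements and $n\geq2$.

\begin{definition}
A closure operator $K'$ is an \emph{extension of $K$ of cost $b$} if there is $B\subseteq N$ with $|B|\leq b$ such that $K(J)\subseteq K'(J)\subseteq K(J\cup B)$ for all $J\subseteq N$.

For a random subset $B$ of $N$, we call $K$ \emph{$(B,k)$-saturated} if $\Pr[c\in K(J\cup B)]\leq\frac12$ whenever $|J|\leq k$ and $c\notin K(J)$.
\end{definition}

If $K'$ extends $K$, then every $K'$-closed set is $K$-closed, and $K'(K(J))=K'(J)$. The costs of successive extensions add up.

\begin{lemma}\label{lem:saturate}
Let $B$ be a random subset of $N$ of size at most $b$. Then every closure operator $K$ on $N$ has a $(B,k)$-saturated extension of cost $b\lceil(k+1)\log(n+1)\rceil$.
\end{lemma}

\begin{proof}
Start with $K_0=K$. If $K_i$ is not saturated, pick $J_i$ with $|J_i|\leq k$ and $c_i\notin K_i(J_i)$ such that the event $c_i\in K_i(J_i\cup B)$ has probability greater than $\frac12$. Let the $K_{i+1}$-closed sets be those $K_i$-closed sets $Y$ for which $J_i\subseteq Y$ implies $c_i\in Y$. This family contains $N$ and is closed under intersection. No pair $(J_i,c_i)$ occurs twice. So after fewer than $(n+1)^{k+1}$ steps we reach a saturated operator $K'$.

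This construction depends only on the distribution of $B$. Now draw $\lceil(k+1)\log(n+1)\rceil$ independent samples of $B$. By a union bound, with positive probability each of the above events holds for at least one sample. Fix such samples and let $B^*$ be their union. Then $c_i\in K_i(J_i\cup B^*)$ for every $i$. Consequently every $K_i$-closed set containing $B^*$ is also $K_{i+1}$-closed. By induction $K(J\cup B^*)$ is $K'$-closed for every $J$, and so it contains $K'(J)$.
\end{proof}

\begin{lemma}\label{lem:junta}
Let $d\geq1$, let $A_1,\ldots,A_s$ be independent random subsets of $N$ of size at most $D$, and let $t\geq2^{d+2}s^2n^{1/d}$ be an integer. Let $A^*$ be the union of $t$ independent copies of each $A_i$, and suppose that $K$ is $(A^*,Ds)$-saturated. Then, with probability at least $\frac12$, for every $c\in N$ the truth value of $c\in K(A_I)$ depends on at most $d$ coordinates of $I\subseteq[s]$.
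\end{lemma}

\begin{proof}
Fix $c$. Say that $I$ is \emph{critical over} $J\subseteq N$ if $c\in K(J\cup A_I)$, but $c\notin K(J\cup A_{I\setminus\{i\}})$ for all $i\in I$. If $I$ is critical over $J$ and $I'\subseteq I$, then $I'$ is critical over $J\cup A_{I\setminus I'}$. We claim that for all fixed $I$ and $J$ with $|I|=j$ and $|J|\leq D(s-j)$,
\begin{equation}\label{eq:critical}
\Pr[I\text{ is critical over }J]\leq(j/t)^j,
\end{equation}
where $0^0=1$.

We use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$ and call the probability $\pi$. We may assume $\pi>0$, so that $c\notin K(J)$. Each map $\sigma\colon I\to[t]$ selects one copy of every $A_i$ with $i\in I$. Let $Z$ count the maps whose copies make $I$ critical over $J$; thus $\E Z=t^j\pi$. Since $Z>0$ implies $c\in K(J\cup A^*)$, saturation and the Cauchy--Schwarz inequality give $2(\E Z)^2\leq\E Z^2$.

Two maps that differ everywhere give independent events. Suppose instead that $\sigma'$ differs from $\sigma$ exactly on a set $I'$ of size $l<j$. Conditionally on the copies selected by $\sigma$, the induction hypothesis for $I'$ shows that $\sigma'$ is counted with probability at most $(l/t)^l$. Therefore
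\[ \E Z^2\leq\E Z\cdot\Bigl(\E Z+\sum_{l<j}\binom jl l^l\Bigr)\leq\E Z\cdot(\E Z+j^j), \]
where we used $l^l\leq(j-1)^l$ and the binomial theorem. Hence $\E Z\leq j^j$, which proves~\eqref{eq:critical}.

The condition $c\in K(A_I)$ is monotone in $I$. So it depends only on the coordinates that lie in some set critical over $\emptyset$. If there are more than $d$ of them, we find such critical sets $I_1,\ldots,I_h$, for which all the sets $I'_l=I_l\setminus(I_1\cup\cdots\cup I_{l-1})$ are non-empty and
\[ |I_1\cup\cdots\cup I_{h-1}|\leq d<|I_1\cup\cdots\cup I_h|=:u. \]
For a fixed sequence, expose the $A_i$ with $i\in I'_1$, then those with $i\in I'_2$, and so on. Each $I_l'$ has to be critical over $A_{I_l\setminus I_l'}$, so by~\eqref{eq:critical} the sequence occurs with probability at most $(s/t)^u$. For given $u$ there are at most $(2s)^u$ choices of $(I'_1,\ldots,I'_h)$, and at most $2^d$ choices for each of the $h\leq u$ sets $I_l\setminus I'_l$. Thus $c$ violates the conclusion with probability at most
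\[ \sum_{u>d}\bigl(2^{d+1}s^2/t\bigr)^u\leq\sum_{u>d}2^{-u}n^{-u/d}\leq\frac1{2n}. \]
Summing over $c$ finishes the proof.
\end{proof}

One circularity remains. The sets $A_i$ must have closures of the right weight, but saturating with respect to them changes the closures. We resolve this by a quantity that can only decrease under extensions.

\begin{lemma}\label{lem:main}
For all $d\geq1$ and $n\geq2$ we have
\[ R_G(n)=O\bigl(2^d\,w(dD)^4\,n^{1/d}\log^2n\bigr), \]
where the implied constant depends only on $G$.
\end{lemma}

\begin{proof}
Let a closure operator $K_0$, a map $\gamma$ and a closed set $Y$ be given. Replace $N$ by a minimal closed subset of $Y$ of weight $\gamma(Y)$. Then $N$ is the only $K_0$-closed set of weight $\gamma(N)$, and it suffices to find a small set whose $K_0$-closure is $N$. Let $Q_1,\ldots,Q_r$ be as in Lemma~\ref{lem:indicator}.

For a closure operator $K$ on $N$ and a $K$-closed set $F$ put
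\[ \beta_j^K(F)=\sum_{T\colon K(T)=F}\hat Q_j(T),\qquad \cS_j(K)=\{F:\beta_j^K(F)\neq0\}. \]
Every member of $\cS_j(K)$ is the closure of at most $D$ elements, so $|\cS_j(K)|\leq(n+1)^D$. For $K$-closed $Y$ we have
\begin{equation}\label{eq:moebius}
Q_j(Y)=\sum_{F\in\cS_j(K),\ F\subseteq Y}\beta_j^K(F).
\end{equation}
As $Q_j(N)\neq0$, the family $\cS_j(K)$ is not empty. If $K'$ extends $K$, then $\beta_j^{K'}(F')$ is the sum of the $\beta_j^K(F)$ with $K'(F)=F'$. Hence
\begin{equation}\label{eq:image}
\cS_j(K')\subseteq\{K'(F):F\in\cS_j(K)\},
\end{equation}
and in particular $|\cS_j(K')|\leq|\cS_j(K)|$.

Let $m=16r\,w(dD)$, $s=rm$ and $t=\lceil2^{d+2}s^2n^{1/d}\rceil$. Divide $[s]$ into $r$ classes of size $m$, and let $j(i)\in[r]$ be the class of $i$. Starting with $K=K_0$ we perform the following round. For every $F\in\bigcup_j\cS_j(K)$ fix a set $T(F)$ of size at most $D$ with $K(T(F))=F$. For $i\in[s]$ and $l\in[t]$ let $F_{i,l}\in\cS_{j(i)}(K)$ be independent and uniformly distributed, and let $B=\bigcup_{i,l}T(F_{i,l})$. Lemma~\ref{lem:saturate} provides a $(B,Ds)$-saturated extension $K'$ of $K$, of cost $O(s^2t\log n)$. If $|\cS_j(K')|<\frac12|\cS_j(K)|$ for some $j$, we replace $K$ by $K'$ and start a new round.

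The product $\prod_j|\cS_j(K)|$ lies between $1$ and $(n+1)^{rD}$, so there are $O(\log n)$ rounds. From now on $K$, $K'$ and $B$ refer to the last one. Then $K'$ is an extension of $K_0$ of cost $O(s^2t\log^2n)$.

Call $F\in\cS_j(K)$ \emph{good for $j$} if $K'(F)\in\cS_j(K')$. By~\eqref{eq:image} and the stopping rule, at least half of the members of $\cS_j(K)$ are good. For good $F$, choose a minimal member of $\cS_j(K')$ contained in $K'(F)$, and write it as $K'(A_j(F))$ with $|A_j(F)|\leq D$. By minimality and~\eqref{eq:moebius},
\begin{equation}\label{eq:good}
Q_j\bigl(K'(A_j(F))\bigr)\neq0.
\end{equation}
For all other $F$ let $A_j(F)=\emptyset$. In both cases $A_j(F)\subseteq K'(T(F))$.

Put $A_i=A_{j(i)}(F_{i,1})$. The set $A^*=\bigcup_{i,l}A_{j(i)}(F_{i,l})$ is the union of $t$ independent copies of each $A_i$, and it is always contained in $K'(B)$. So $K'$ is $(A^*,Ds)$-saturated, and Lemma~\ref{lem:junta} applies to it. By Chebyshev's inequality, the probability that a given class has fewer than $m/4$ indices $i$ with good $F_{i,1}$ is at most $4/m\leq1/(4r)$. We can therefore fix an outcome in which the conclusion of Lemma~\ref{lem:junta} holds and every class has at least $w(dD)$ such indices.

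Now consider the functions
\[ f_j(I)=Q_j(K'(A_I))=\sum_{|T|\leq D}\hat Q_j(T)\cdot\mathbf 1[T\subseteq K'(A_I)],\qquad I\subseteq[s]. \]
Each summand depends on at most $dD$ coordinates, so $f_j$ has degree at most $dD$. By~\eqref{eq:good} and Lemma~\ref{lem:crt} there is $I$ with $f_j(I)\neq0$ for all $j$. Then $K'(A_I)$ is a $K_0$-closed set of weight $\gamma(N)$, and hence equals $N$. By the definition of cost, $N$ is the $K_0$-closure of at most $Ds+O(s^2t\log^2n)$ elements. This is the stated bound.
\end{proof}

The conjecture follows.

\begin{theorem}\label{thm:conjecture}
For every finite abelian group $G$ we have $R_G(n)=n^{o(1)}$. In particular, for fixed $M$, every polynomial with $n$ monomials that represents NAND modulo $M$ has covering number $n^{o(1)}$.
\end{theorem}

\begin{proof}
For each fixed $d$, Lemma~\ref{lem:main} gives $R_G(n)\leq n^{2/d}$ for all large $n$. The second statement follows by Lemma~\ref{lem:translate}.
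\end{proof}

Ramsey's theorem bounds $w(d)$ only by a tower whose height grows with $d$, so the exponent obtained in this way tends to $0$ very slowly. The next section addresses this.

\section{An explicit bound}\label{sec:bound}

We are going to show that $w(d)\leq2^{O(d^{r-1})}$. Tardos and Barrington~\cite{TB} obtained a bound of this shape for OR by making the polynomial constant on a cube of blocks, one prime at a time. We follow their plan. In our setting, however, the blocks must also keep a polynomial over another field from vanishing. The first two lemmas achieve this.

We use two well-known estimates for a uniformly random $X\subseteq V$. First, a non-zero function $g$ of degree at most $\Delta$ satisfies $\Pr[g(X)\neq0]\geq2^{-\Delta}$. Indeed, a maximal monomial survives every assignment to the variables outside it; this use of maximal monomials goes back to Nisan and Smolensky, see~\cite{BW}. Second, $j$ linearly independent linear forms vanish simultaneously with probability at most $2^{-j}$, since the equations determine $j$ coordinates from the others (cf.~\cite{Odlyzko}).

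\begin{lemma}\label{lem:linear}
For distinct primes $p,q$ there is a positive integer $C$ with the following property. Let $\Delta\geq1$ and $k\geq C\Delta^2$ be integers. Let $g\colon2^{[k]}\to\F_p$ have degree at most $\Delta$ and $g(\emptyset)\neq0$. Let $L_1,\ldots,L_k$ be linear forms over $\F_q$ in $k$ variables with $L_a(\{a\})\neq0$ for all $a$. Then there is $X\subseteq[k]$ such that $g(X)\neq0$, and $L_a(X)\neq0$ for at least $k/40$ indices $a$.
\end{lemma}

\begin{proof}
Remove linearly independent groups of $10\Delta$ forms from the list as long as possible. Suppose first that at least $k/2$ forms are removed. For random $X$, the probability that fewer than $\Delta$ forms of a given group are non-zero is at most
\[ \binom{10\Delta}{\Delta}2^{-9\Delta}\leq2^{-4\Delta}\leq\tfrac12\Pr[g(X)\neq0]. \]
So, conditionally on $g(X)\neq0$, the expected number of non-zero forms is at least $k/40$.

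Otherwise at least $k/2$ of the forms lie in a space $W$ of dimension less than $10\Delta$. Let $C'$ be a large integer depending on $q$, and $C=40C'$. While $W$ contains a non-zero form with fewer than $C'\Delta$ variables, set these variables to $0$, in $g$ as well as in $W$. Every step lowers the dimension, so we lose at most $10C'\Delta^2\leq k/4$ variables. Afterwards each non-zero $\lambda\in W$ has at least $C'\Delta$ non-zero coefficients $\lambda_i$. Since $L_a$ involves the variable $a$, at least $k/4$ of the $L_a$ are still non-zero members of $W$. By averaging, some linear functional $y\colon W\to\F_q$ is non-zero on at least $k/8$ of them. It remains to find $X$ with $g(X)\neq0$ and $\lambda(X)=y(\lambda)$ for all $\lambda\in W$.

For this we use a primitive $q$-th root of unity $\omega$ in an extension of $\F_p$, as in~\cite{BST}. Let $S$ be a maximal monomial of the restricted $g$. Choose $u_i\in\F_q\setminus\{0\}$ for the variables $i\notin S$, such that every non-zero $\lambda\in W$ has $\lambda_i=u_i$ for more than $\Delta$ of these $i$. A random choice works if $C'$ is large enough. Indeed, the number of agreements is binomial with mean at least $(C'-1)\Delta/(q-1)$, so by Chernoff's bound each $\lambda$ fails with probability less than $q^{-10\Delta}$.

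Let $(\nu_i(0),\nu_i(1))$ be $(-1,1)$ for $i\in S$, and $(\omega^{u_i},-1)$ for $i\notin S$. For a function $\varphi$ on the cube put $\Phi(\varphi)=\sum_x\varphi(x)\prod_i\nu_i(x_i)$. Then
\[ \Phi\Bigl(\omega^{\lambda(x)}\prod_{i\in T}x_i\Bigr)=\prod_{i\in T}\nu_i(1)\omega^{\lambda_i}\cdot\prod_{i\notin T}\bigl(\nu_i(0)+\nu_i(1)\omega^{\lambda_i}\bigr). \]
If $\lambda\neq0$ and $|T|\leq\Delta$, this vanishes, because $\lambda_i=u_i$ for some $i\notin S\cup T$. If $\lambda=0$, it is non-zero exactly for $T\supseteq S$. By the maximality of $S$ we obtain
\[ \Phi\Bigl(g(x)\sum_{\lambda\in W}\omega^{\lambda(x)-y(\lambda)}\Bigr)=\Phi(g)\neq0. \]
So at some point both $g$ and the character sum are non-zero. The latter means that $\lambda(x)=y(\lambda)$ for all $\lambda\in W$.
\end{proof}

\begin{definition}
A function $f\colon2^V\to\F_q$ is \emph{$b$-robust} if it does not become identically zero when at most $b$ variables are set to $0$.
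\end{definition}

Equivalently, every set of at most $b$ variables is disjoint from some monomial. A function that is non-zero on $b+1$ singletons is $b$-robust.

\begin{lemma}\label{lem:twoprimes}
Let $p,q,C$ be as in Lemma~\ref{lem:linear}, let $d,\Delta\geq1$ and $b=Cd^2\,160^d\Delta^2$. Let $g\colon2^V\to\F_p$ have degree at most $\Delta$ and $g(\emptyset)\neq0$. Let $f\colon2^V\to\F_q$ be $b$-robust of degree at most $d$. Then there is $U\subseteq V$ with $|U|\leq b$, $f(U)\neq0$ and $g(U)\neq0$.
\end{lemma}

\begin{proof}
Let $k=C\,160^d\Delta^2$. Suppose that $f$ has degree $e\geq1$, but no $k$ disjoint monomials of size $e$. Then setting the variables in a maximal disjoint family of such monomials to $0$ lowers the degree. Repeating this costs at most $d^2k=b$ variables in total, so $f$ stays non-zero. If $f$ becomes constant, take $U=\emptyset$. Otherwise we may assume that $f$ has degree $e\geq1$ and disjoint monomials $\{v_{a,1},\ldots,v_{a,e}\}$ for $a\in[k]$.

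For sets $X_l\subseteq\{v_{a,l}:a\in[k]\}$ let
\[ \Lambda(X_1,\ldots,X_e)=\sum_{I\subseteq[e]}(-1)^{e-|I|}f(X_I)=\sum_{v_1\in X_1,\ldots,v_e\in X_e}\hat f(\{v_1,\ldots,v_e\}). \]
The second equality holds because only monomials meeting every $X_l$ survive the alternating sum. Thus $\Lambda$ is a linear form in each argument.

We choose $X_1,\ldots,X_e$ in turn, such that after step $l$ we have $g(X_I)\neq0$ for all $I\subseteq[l]$, and at least $k/40^l$ indices $a$ satisfy
\[ \Lambda(X_1,\ldots,X_l,\{v_{a,l+1}\},\ldots,\{v_{a,e}\})\neq0. \]
This holds for $l=0$. In step $l$ we use only the indices $a$ that satisfied the condition after step $l-1$, and the corresponding variables $v_{a,l}$. There are at least $C(2^d\Delta)^2$ of them. The function $X\mapsto\prod_{I\subseteq[l-1]}g(X_I\cup X)$ has degree at most $2^d\Delta$ and is non-zero at $\emptyset$. Applying Lemma~\ref{lem:linear} to it and to the forms
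\[ L_a(X)=\Lambda(X_1,\ldots,X_{l-1},X,\{v_{a,l+1}\},\ldots,\{v_{a,e}\}) \]
gives $X_l$. In the end $\Lambda(X_1,\ldots,X_e)\neq0$, so $f(X_I)\neq0$ for some $I$. Take $U=X_I$; it has at most $dk\leq b$ elements.
\end{proof}

\begin{lemma}\label{lem:manyprimes}
For $0\leq j<r$ and $d\geq1$ there is an integer $b_j\leq2^{O(d^j)}$ with the following property. Let $f_i\colon2^V\to\F_{p_i}$, $i\in[j+1]$, have degree at most $d$. Suppose that $f_i(\emptyset)\neq0$ for $i\leq j$, and that $f_{j+1}$ is $b_j$-robust. Then there is $X\subseteq V$ with $f_i(X)\neq0$ for all $i\in[j+1]$.
\end{lemma}

\begin{proof}
For $j=0$ take $b_0=0$. For $j\geq1$ let $m=b_{j-1}+1$ and $\Delta=p_jd\,m^d$. Let $b$ be given by Lemma~\ref{lem:twoprimes} for $p=p_j$ and $q=p_{j+1}$, and put $b_j=mb$. Then $\log b_j=O(d(1+\log m))=O(d^j)$.

We construct disjoint, possibly empty, sets $U_1,\ldots,U_m$ of size at most $b$, such that $f_{j+1}(U_l)\neq0$ for all $l$, and $f_j(U_I)=f_j(\emptyset)$ whenever $|I|\leq d$. Suppose that $U_1,\ldots,U_{l-1}$ have been found. On the subsets of $V\setminus U_{[l-1]}$ the function $f_{j+1}$ is still $b$-robust. There, the function
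\[ g(X)=\prod_{I\subseteq[l-1],\ |I|<d}\Bigl(1-\bigl(f_j(U_I\cup X)-f_j(\emptyset)\bigr)^{p_j-1}\Bigr) \]
has degree at most $\Delta$, and $g(\emptyset)=1$. So Lemma~\ref{lem:twoprimes} yields $U_l$.

Now pass to the functions $I\mapsto f_i(U_I)$ on $2^{[m]}$, which have degree at most $d$. The one for $i=j$ is constant on sets of size at most $d$, hence it is a non-zero constant. The one for $i=j+1$ is non-zero on all $m$ singletons, hence $b_{j-1}$-robust. The others are non-zero at $\emptyset$. We omit $i=j$ and apply the induction hypothesis. (We prove the lemma for all orderings of the primes at once, using the largest of the constants $C$.)
\end{proof}

\begin{lemma}\label{lem:w}
For $r\geq2$ we have $w(d)\leq2^{O(d^{r-1})}$.
\end{lemma}

\begin{proof}
Let $a_1=0$ and $a_{j+1}=a_j+d(b_j+1)$. We show by induction on $j$ that any $a_j$-robust functions $f_i\colon2^V\to\F_{p_i}$, $i\in[j]$, of degree at most $d$ are simultaneously non-zero at some point. This gives $w(d)\leq a_r+1\leq2^{O(d^{r-1})}$. The case $j=1$ is clear.

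Let $f_1,\ldots,f_{j+1}$ be $a_{j+1}$-robust and $m=b_j+1$. For $l=1,\ldots,m$ let $S_l$ be maximal among the monomials of $f_{j+1}$ that are disjoint from $S_{[l-1]}$. These exist by robustness. On the subsets of $V\setminus S_{[m]}$ the functions $f_1,\ldots,f_j$ are $a_j$-robust. So they are all non-zero at some $X\subseteq V\setminus S_{[m]}$.

Consider the functions $Y\mapsto f_i(X\cup Y)$ for $Y\subseteq S_{[m]}$. For $i=j+1$, the coefficient of $S_l$ is $\sum_{T\subseteq X}\hat f_{j+1}(S_l\cup T)$. By maximality this equals $\hat f_{j+1}(S_l)\neq0$. Every set of at most $b_j$ variables misses some $S_l$, so this function is $b_j$-robust. Lemma~\ref{lem:manyprimes} completes the step.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a finite abelian group whose order has $r\geq2$ prime divisors. Then
\[ R_G(n)\leq\exp\bigl(O((\log n)^{1-1/r})\bigr). \]
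For $G=\Z_M$, the same bound holds for the covering number of every polynomial with $n$ monomials that represents NAND modulo $M$. Moreover, instances of $\Horn(G)$ with $n$ variables and length $\ell$ can be solved deterministically in time $\exp\exp\bigl(O((\log n)^{1-1/r})\bigr)\cdot\ell^{O(1)}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:main} and~\ref{lem:w}, we have $R_G(n)\leq2^{O(d^{r-1})}n^{1/d}\log^2n$ for every $d\geq1$. Choose $d=\lceil(\log n)^{1/r}\rceil$ and apply Lemma~\ref{lem:translate}.
\end{proof}

In particular, $\Horn(G)$ is not NP-hard for any fixed $G$, unless every problem in NP can be solved in time $2^{n^{o(1)}}$.

The exponent $1-1/r$ is tied to a long-standing problem. Let $P$ represent NAND in $v$ variables modulo $M$ and have degree $\Delta$; up to negating the variables, this is the same as representing OR. Then $P$ has at most $(v+1)^\Delta$ monomials, and $\cov(P)\geq v/\Delta$. So Theorem~\ref{thm:main} gives
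\[ \log(v/\Delta)=O\bigl((\Delta\log v)^{1-1/r}\bigr),\quad\text{and hence}\quad\Delta=\Omega\bigl((\log v)^{1/(r-1)}\bigr). \]
This is the bound of Tardos and Barrington~\cite{TB}, which to our knowledge is still the best one known. By the same computation, Theorem~\ref{thm:main} with $o$ in place of $O$ would improve it. On the other hand, the largest covering numbers we know of are the polylogarithmic ones coming from~\cite{BBR}. This leaves the following open.

\begin{question}
Is $R_G(n)\leq(\log n)^{O(1)}$ for every finite abelian group $G$? Would this follow from a lower bound of the form $v^{\Omega(1)}$ on the degree of OR modulo every fixed integer?
\end{question}

\end{document}
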